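\documentclass[12pt,letterpaper]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[colorlinks]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{fac}[thm]{Fact}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\A}{\mathbb{A}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\Ha}{\mathbb{H}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\Or}{\mathrm{O}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\Mp}{\widetilde{\mathrm{Sp}}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\mc}{\mathcal}
\newcommand{\ol}{\overline}
\newcommand{\bs}{\backslash}

\title[Three non-tempered cases of the GGP conjecture]
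{A short proof of three non-tempered cases of the Gan--Gross--Prasad conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Haan and Kwon proved cases of the non-tempered global Gan--Gross--Prasad conjecture for $(\SO_{2n},\SO_3)$, $(\Sp_{2n},\Mp_2)$ and $(\Mp_{2n},\Sp_2)$. We give a short proof of their theorem which treats the three pairs together.

The distinguished representation is obtained by theta lifting a strongly generic cuspidal representation of a smaller group. Its period is nonzero because the theta lifts in the two directions are adjoint. This replaces the Rankin--Selberg integrals, the Siegel--Weil formula and the Rallis inner product formula of the original argument.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection*{Purpose of the paper}
The global Gan--Gross--Prasad (GGP) conjecture \cite{GGP12,GGP20} predicts, in terms of $A$-parameters and $L$-values, when a Bessel or Fourier--Jacobi period is nonzero. Haan and Kwon \cite{HK26a} treated three non-tempered families of unbounded corank, in which the smaller group carries the trivial representation or an elementary theta series. We show that their theorem follows from standard facts about parameters and one computation of Whittaker coefficients of theta lifts, applied once in each direction.

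\subsection*{Main theorem}
Let $F$ be a number field with adele ring $\A$, and fix a nontrivial character $\psi$ of $F\bs\A$. For $d\in F^\times$, let $\chi_d$ be the quadratic character attached to $F(\sqrt d)$. Write $[j]$ for the irreducible representation of $\SL_2(\CC)$ of dimension $j+1$. We consider the following pairs $(G,H)$ of quasi-split groups, with the indicated parameter $N_0$ of $H$.

\begin{center}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{c|c|c|c|c}
\hline
Case & $(G,H)$ & $N_0$ & Period & Shape of $M$\\ \hline
I & $(\SO_{2n},\SO_3)$, $n\ge2$ & $[1]$ & Bessel & tempered\\
II & $(\Sp_{2n},\Mp_2)$, $n\ge1$ & $\chi_d\boxtimes[1]$ & Fourier--Jacobi & tempered\\
III & $(\Mp_{2n},\Sp_2)$, $n\ge1$ & $[2]$ & Fourier--Jacobi & $M'\oplus[1]$\\ \hline
\end{tabular}
\end{center}

\noindent In the last row $M'$ is a tempered parameter of $\SO_{2n-1}$. Let $\Pi^{\mathrm{rel}}_{M\times N_0}$ be the set of irreducible discrete automorphic representations of $G\times H$, or of a relevant pure inner form, which have the Satake parameters of $M\times N_0$ at almost all places. The periods and the function $L(s,M,N_0)$ are recalled in \S\ref{sec:2}.

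\begin{thm}[{\cite[Theorem~1.1]{HK26a}}]\label{main}
In each of the three cases, let $M$ be a discrete global $A$-parameter of $G$.
\begin{enumerate}
\item[(i)] Suppose that the period is nonzero on $\pi_1\boxtimes\pi_2\in\Pi^{\mathrm{rel}}_{M\times N_0}$, where $\pi_1$ is cuspidal and is generic at some finite place. Then $(M,N_0)$ is relevant, and $M$ has the shape given in the table.
\item[(ii)] If $M$ has the shape given in the table, the following are equivalent:
\begin{enumerate}
\item[(a)] the period is nonzero on some member of $\Pi^{\mathrm{rel}}_{M\times N_0}$;
\item[(b)] $L(s,M,N_0)|_{s=0}\neq0$.
\end{enumerate}
\end{enumerate}
\end{thm}

In (i) the local Whittaker datum is arbitrary. The member that we construct in (ii) lives on the quasi-split pair, and its first factor is cuspidal and globally generic.

\begin{rem}
Our packets are global $A$-packets, as in the introduction of \cite{HK26a} and in \cite{HK26b}. In \cite[\S8.1]{HK26a} they are described through local $L$-packets. For tempered $M$ this makes no difference to $\pi_1$. In Case III one has to use the $A$-packet. Indeed, (b) always holds there, but if $n=2$ and $M'$ has root number $-1$, the multiplicity formula of \cite{GI21} allows no discrete representation with all its components in the local $L$-packets.
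\end{rem}

\subsection*{Earlier work}
The relation between these periods and Whittaker coefficients of theta lifts goes back to Furusawa \cite{Fu95} and Ginzburg--Rallis--Soudry \cite{GRS97}. It was extended by Wang \cite{Wa23} and in \cite[Theorems~4.1 and~6.1]{HK26a}. Local versions are found in \cite{GRS97,MS00,GZ14} and \cite[\S3]{HK26a}. The statements in our \S\S\ref{sec:3}--\ref{sec:4} are thus essentially known. We prove all of them, by arguments that serve for both directions of the lift.

To prove (b)$\Rightarrow$(a), Haan and Kwon descend $M$ to a generic representation of $G$ and obtain its period as the residue of a Rankin--Selberg integral. This requires the unfolding, unramified evaluation and local nonvanishing of those integrals, and in Case II the Siegel--Weil formula. For (a)$\Rightarrow$(b) they use the Rallis inner product formula \cite{Yam14} and a comparison of local $L$-factors. Their sequel \cite{HK26b} proves more in Case I, including relevance without local genericity and a uniqueness statement. For tempered $M$ its existence proof again rests on the Rankin--Selberg integral. We do not reprove these further results, nor the criteria in the two papers for an arbitrary generic representation to be distinguished.

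Three ideas that we use come from elsewhere. Gan and Wang \cite{GW23,GW24} describe representations with Bessel models of this kind as theta lifts of generic representations, and \cite{HK26b} constructs residual distinguished representations by lifting from $\Sp_{2n-4}$. Strong genericity appears as a hypothesis in \cite{Fu95,GRS97}. Making a theta lift cuspidal by a sign twist goes back to Howe and Piatetski-Shapiro \cite{HPS79}. Our contribution is to observe that, once descent is applied on the smaller group, strong genericity can simply be arranged and the analytic part of the proof is no longer needed.

\subsection*{Strategy of proof}
Let $V$ be the space on which $G$ acts. We pair it with a space $W$ of the opposite kind, whose group $G(W)$ is $\Sp_{2n-2}$, $\SO_{2n}$ or $\Or_{2n-1}$ respectively.

\medskip\noindent\textbf{Step 1: Periods and generic lifts.}
The period is nonzero on a cuspidal $\pi$ exactly when its lift $\Theta_W(\pi)$ is generic for a certain character. Comparing Satake parameters gives (i).

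\medskip\noindent\textbf{Step 2: The $L$-value.}
Condition (b) says that $M$ arises from a tempered parameter $M'$ of $G(W)$ by the rule for unramified theta lifts. So Satake parameters also give (a)$\Rightarrow$(b).

\medskip\noindent\textbf{Step 3: Descent to the smaller group.}
Assuming (b), we descend $M'$ to a generic cuspidal $\sigma$, and realize $\ol\sigma$ orthogonally to all cusp forms with zero Whittaker function. The lift $\Theta_V(\sigma)$ is generic and cuspidal, after a sign twist in Case III. Hence the theta kernel pairs $\sigma$ with a generic cuspidal $\pi$. Then $\Theta_W(\pi)$ is cuspidal and not orthogonal to $\ol\sigma$, so it is generic, and Step 1 applies.

\medskip
Section~\ref{sec:2} fixes notation and states the facts about parameters and $L$-functions that we quote. Section~\ref{sec:3} contains two local vanishing arguments, and \S\ref{sec:4} computes Fourier coefficients of global lifts. The theorem is proved in \S\ref{sec:5}.

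\section{Notation and preliminaries}\label{sec:2}

\subsection{Groups and generic characters}\label{groups}
A \emph{space} is a nondegenerate quadratic or symplectic space over $F$, with bilinear form $(\,,)$. We write $\Ha$ for the hyperbolic plane of either kind, $\langle a\rangle$ and $\langle a,a'\rangle$ for diagonal quadratic spaces, and $V'<V$ if $V\simeq V'\oplus\Ha^j$ with $j\ge1$. Put
\[
G(V)=\begin{cases}\Sp(V)&\text{if $V$ is symplectic},\\
\SO(V)&\text{if $V$ is quadratic of even dimension},\\
\Or(V)=\SO(V)\times\{\pm1\}&\text{if $V$ is quadratic of odd dimension}.\end{cases}
\]
Let $\chi_V$ be the discriminant character in the second case, and $1$ otherwise.

A \emph{dual pair} $(V,W)$ consists of one space of each kind, \emph{in either order}. If the quadratic space has odd dimension, the local and adelic symplectic groups are replaced by their metaplectic covers, and their representations are genuine. We write $[K]=K(F)\bs K(\A)$, with volume $1$ if $K$ is unipotent. A cuspidal representation is the space of smooth vectors of an irreducible subrepresentation of $L^2_{\mathrm{cusp}}$. By convention, the split torus $\SO(\Ha)$ has no nonzero cusp forms.

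Suppose that
\begin{equation}\label{dec}
W=Y\oplus W_0\oplus Y^*,
\end{equation}
where $Y,Y^*$ are totally isotropic and orthogonal to $W_0$, with bases $y_i,y_i^*$ $(1\le i\le r)$ such that $(y_i,y_j^*)=\delta_{ij}$. Let $N_Y$ be the unipotent radical of the stabilizer of $Y$, let $Z_Y\subset\GL(Y)$ be the upper unitriangular group, and put $U_Y=Z_Y\ltimes N_Y$. For $u\in N_Y$ let $b_i(u)$ be the $W_0$-component of $uy_i^*$. For $z\in Z_Y$ and $u\in N_Y$ put $\mu(zu)=\psi(\sum_i z_{i,i+1})$, and
\begin{align*}
\mu_w(zu)&=\mu(z)\,\psi\big(-(w,b_r(u))\big)&&\text{if $W$ is quadratic, $w\in W_0$, $(w,w)\ne0$},\\
\mu_\lambda(zu)&=\mu(z)\,\psi\big(\tfrac12\lambda(uy_r^*,y_r^*)\big)&&\text{if $W$ is symplectic, $W_0=0$, $\lambda\in F^\times$}.
\end{align*}
Note that $-(w,b_r(u))=(uw,y_r^*)$. If $r=0$, these groups and characters are trivial.

Up to the choice of the bases, the generic characters of $G(W)$ are the $\mu_\lambda$ and the $\mu_w$ with $\dim W_0\le2$. The same holds over $F_v$. Diagonal matrices in $\GL(Y)$ with entries $\pm1$ conjugate $\ol{\mu_w}$ to $\mu_w$, and $\ol{\mu_\lambda}$ to $\mu_{-\lambda}$.

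\subsection{Strongly generic representations}\label{strong}
Let $\xi$ be a generic character. A $G(W)(\A)$-stable space of functions on $[G(W)]$ is \emph{$\xi$-generic} if $f\mapsto\int_{[U_Y]}f(u)\ol{\xi(u)}\,du$ is nonzero on it. The functions in $L^2_{\mathrm{cusp}}$ whose $\xi$-Whittaker function vanishes identically form a closed invariant subspace. Let $\mc G_\xi$ be its orthogonal complement in $L^2_{\mathrm{cusp}}$. By definition,
\begin{equation}\label{gen}
\text{a stable space of cusp forms is $\xi$-generic}\iff\text{it is not orthogonal to }\mc G_\xi.
\end{equation}
The irreducible summands of $\mc G_\xi$ are called \emph{strongly generic}. They are $\xi$-generic, and orthogonal projection maps any $\xi$-generic cuspidal representation isomorphically onto one of them.

\subsection{The Bessel and Fourier--Jacobi periods}\label{periods}
Let $V=X\oplus(Fe\oplus V_1)\oplus X^*$ be a quadratic space decomposed as in \eqref{dec}, where $e\perp V_1$ and $\dim V_1$ is odd or zero. For a cusp form $f$ on $G(V)$ put
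\begin{equation}\label{B}
\mc B(f)=\int_{[\SO(V_1)]}\int_{[U_X]}f(uh)\,\ol{\mu_e(u)}\,du\,dh.
\end{equation}
If $\dim V_1\le1$, this is the $\mu_e$-Whittaker coefficient. If $\dim V_1=3$, it is the period of Case I. The quasi-split pair has $V_1$ isotropic, and the relevant pure inner forms are obtained by varying $V_1$ with its discriminant fixed.

Now let $V=X\oplus V_0\oplus X^*$ be symplectic, with bases $x_i,x_i^*$ $(1\le i\le r)$ of $X,X^*$. Let $\mc H(V_0)$ be the Heisenberg group, with law $(b,t)(b',t')=(b+b',t+t'+\frac12(b,b'))$. For $a\in F^\times$, the symbol $\vartheta_a$ denotes any theta series of the Weil representation of $\mc H(V_0)\rtimes\Mp(V_0)$ with central character $t\mapsto\psi(at)$. We pull it back along the homomorphism
\[
U_X\to\mc H(V_0),\qquad zu\mapsto\big(b_r(u),\tfrac12(ux_r^*,x_r^*)\big),
\]
and put
\begin{equation}\label{FJ}
\mc{FJ}(f,f',\vartheta_a)=\int_{[\Sp(V_0)]}\int_{[U_X]}f(uh)\,f'(h)\,\vartheta_a(uh)\,\ol{\mu(u)}\,du\,dh.
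\end{equation}
Here $f$ is cuspidal, and exactly one of $f,f'$ is genuine. If $V_0=0$, this is a multiple of the $\mu_{-a}$-Whittaker coefficient of $f$. If $\dim V_0=2$ and $a=-1$, it is the period of Cases II and III.

In Cases I and III the packet of $N_0$ consists of trivial representations. In Case II it consists of the irreducible summands of the space of theta series $\vartheta_d$ on $\Mp_2$ (see \cite[\S8.3]{HK26a}). This also fixes the dependence of metaplectic parameters on $\psi$.

\subsection{$A$-parameters and $L$-functions}
Let $m(V)$ be the degree of the standard representation of the dual group of $G(V)$. It is $2k+1$ for $\Sp_{2k}$, and $2k$ for $\SO_{2k}$, $\Or_{2k+1}$ and $\Mp_{2k}$. A \emph{discrete $A$-parameter} is a formal sum $M=\bigoplus_iM_i\boxtimes[d_i]$ of degree $m(V)$ and determinant $\chi_V$. The $M_i$ are self-dual cuspidal representations of general linear groups. The summands $M_i\boxtimes[d_i]$ are distinct, and each has the type, orthogonal or symplectic, of the dual group. We call $M$ \emph{tempered} if all $d_i=0$. Two parameters are \emph{relevant} if their summands can be matched, $\tau\boxtimes[j]$ with $\tau\boxtimes[j\pm1]$, where $[-1]=0$.

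We identify $\tau\boxtimes[j]$ with the isobaric sum $\bigoplus_{i=0}^j\tau|\cdot|^{j/2-i}$. By \cite{JS81}, the cuspidal summands of an isobaric sum are determined by almost all of its Satake parameters. If an automorphic representation $\pi$ has the Satake parameters of an isobaric sum almost everywhere, we call that sum $M(\pi)$.

\begin{fac}\label{transfer}
Let $K$ be a symplectic or special orthogonal group.
\begin{enumerate}
\item[(1)] $M(\sigma)$ exists for every cuspidal representation $\sigma$ of $K$ \textup{(\cite{Art13}; \cite{Shi24} if $K$ is not quasi-split)}.
\item[(2)] Let $K$ be quasi-split, with a generic character $\xi$. As $\sigma$ runs over the $\xi$-generic cuspidal representations, $M(\sigma)$ runs over exactly the tempered discrete parameters of $K$ \textup{(\cite{CKPS04,CPS11,GRS11})}.
\end{enumerate}
\end{fac}

The choice of $\xi$ in (2) is immaterial: the rational points of the adjoint torus permute the generic characters transitively, and each preserves almost all Satake parameters. For anisotropic $\SO_2$, (2) is quadratic automorphic induction. For split $\SO_2$ both sets are empty, since a tempered parameter of degree $2$ and determinant $1$ either has a repeated summand or is symplectic. Like the classification used in \cite{HK26a}, (1) depends on the twisted weighted fundamental lemma, for which see \cite{HD26}.

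All $L$-functions are completed, including the zeta function $\zeta$ of $F$. Following \cite{GGP20}, put
\[
L(s,M,N)=\frac{L(s+\frac12,M\times N)}{L(s+1,M,\Ad)\,L(s+1,N,\Ad)},
\]
where $\Ad$ is $\wedge^2$ for orthogonal parameters and $\Sym^2$ for symplectic ones.

\begin{fac}[\cite{JS81,Sha81,Sha97}]\label{Lfact}
Let $M$ be a sum of distinct self-dual cuspidal representations of the same type. Then $L(s,M,\Ad)$ is finite and nonzero at $s=1$. The function $L(s,M)$ is finite and nonzero for real $s\ge1$ and real $s\le0$, except for simple poles at $0$ and $1$ when $M$ contains the trivial character.
\end{fac}

\subsection{Theta lifts}
For a dual pair $(V,W)$, give $V\otimes W$ the product form. Let $\omega$ be the Weil representation of $\mc H(V\otimes W)\rtimes(G(V)\times G(W))$ attached to $\psi$, and let $\theta$ be its theta functional, which is invariant under the rational points. For a cuspidal representation $\pi$ of $G(V)$, let $\Theta_W(\pi)$ be the span of the functions
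\[
\theta(\phi,f)(h)=\int_{[G(V)]}\theta(\omega(g,h)\phi)f(g)\,dg,\qquad\phi\in\omega,\ f\in\pi.
\]
We say that cuspidal representations $\pi$ of $G(V)$ and $\sigma$ of $G(W)$ are \emph{linked} if $\int_{[G(W)]}\theta(\phi,f)(h)f'(h)\,dh\ne0$ for some $\phi$, $f\in\pi$ and $f'\in\sigma$. By Fubini's theorem,
\begin{equation}\label{adj}
\text{$\pi$ and $\sigma$ are linked}\iff\Theta_W(\pi)\not\perp\ol\sigma\iff\Theta_V(\sigma)\not\perp\ol\pi.
\end{equation}
If $\Theta_W(\pi)$ is nonzero and cuspidal, then $\pi$ is linked to some $\sigma$. If it is also generic, then by \eqref{gen} we may take $\sigma$ generic.

The local components of $\ol\pi\otimes\ol\sigma$ are quotients of those of $\omega$ when $\pi$ and $\sigma$ are linked. So the unramified theta correspondence gives the following.

\begin{fac}[\cite{Ra82,Ku86}]\label{unram}
Let $\pi$ and $\sigma$ be linked, and assume that $l=m(V)-m(W)\ge1$ and that $M(\sigma)$ exists. If the quadratic space has odd dimension, assume that it is $\langle-1\rangle\oplus\Ha^k$. Then
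\[
M(\pi)=\chi_V\chi_W\,M(\sigma)\ \oplus\ \chi_W\boxtimes[l-1].
\]
\end{fac}

The sign in $\langle-1\rangle$ compensates for the complex conjugation. The references use full orthogonal groups. The case of $\SO$ follows by inducing the local component to $\Or$ and applying Frobenius reciprocity.

\section{Local obstructions to theta lifting}\label{sec:3}

\subsection{The mixed model}
Let $(V,W)$ be a dual pair with $W$ decomposed as in \eqref{dec}, and let $\omega_0,\theta_0$ belong to $(V,W_0)$. Locally and globally, $\omega$ is induced from the subgroup $(V\otimes Y)\times\mc H(V\otimes W_0)$ of the Heisenberg group. Identifying $x\in V^r$ with $\sum x_i\otimes y_i^*$, we realize it on Schwartz functions $\phi\colon V^r\to\omega_0$. The standard formulas \cite{Ra84,MVW87} are
\begin{align}
(\omega(g)\phi)(x)&=\omega_0(g)\,\phi(g^{-1}x),\label{m1}\\
(\omega(zh)\phi)(x)&=\omega_0(h)\,\phi(xz),\label{m2}\\
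(\omega(u)\phi)(x)&=\psi\Big(\tfrac12\sum_{i,j}(x_i,x_j)(uy_i^*,y_j^*)\Big)\,
\omega_0\Big(-\sum_ix_i\otimes b_i(u)\Big)\phi(x),\label{m3}\\
\Big(\omega\Big(\sum_iv_i\otimes y_i\Big)\phi\Big)(x)&=\psi\Big(-\sum_i(v_i,x_i)\Big)\phi(x),\label{m4}
\end{align}
for $g\in G(V)$, $z\in Z_Y$, $h\in G(W_0)$, $u\in N_Y$ and $v_i\in V$. Globally,
\begin{equation}\label{m5}
\theta(\phi)=\sum_{x\in V(F)^r}\theta_0(\phi(x)).
\end{equation}

Given a decomposition $V=X\oplus V_0\oplus X^*$, the same formulas with the two spaces exchanged realize $\omega_0$ on functions $W_0^{\dim X}\to\omega_{00}$. Here $\omega_{00}$, with functional $\theta_{00}$, belongs to $(V_0,W_0)$. We call this the \emph{$X$-model} of $\omega_0$.

\subsection{The support of a Whittaker functional}
Let $k$ be $F$ or a non-archimedean completion. Suppose that \eqref{dec} and a generic character $\xi=\mu_\lambda$ or $\mu_w$ are given over $k$. Let $\mc O\subset V(k)^r$ be the set of linearly independent tuples with Gram matrix
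\[
\big((x_i,x_j)\big)=\begin{cases}\operatorname{diag}(0,\dots,0,\lambda)&\text{if }\xi=\mu_\lambda,\\0&\text{if }\xi=\mu_w.\end{cases}
\]
The group $Z_Y(k)$ preserves this Gram matrix, and hence $\mc O$. For $x\in V(k)^r$ put $U_x=\{zu\in U_Y:xz=x\}$.

\begin{lem}\label{support}
If $x\notin\mc O$, there are a one-parameter subgroup $t\mapsto u_t$ of $U_x$, defined over $k$, and $\alpha\ne\beta$ in $k$, such that for all $\phi$ and $t$
\[
(\omega(u_t)\phi)(x)=\psi(\alpha t)\phi(x),\qquad\xi(u_t)=\psi(\beta t).
\]
Here $t$ runs over $\A$ if $k=F$, and over $k$ otherwise.
\end{lem}

\begin{proof}
The $u\in N_Y$ with all $b_i(u)=0$ form a vector group. The map $u\mapsto((uy_i^*,y_j^*))$ identifies it with the symmetric matrices if $V$ is quadratic, and with the alternating matrices if $V$ is symplectic. If $x$ has the wrong Gram matrix, then by \eqref{m3} some line in this group works.

Otherwise the $x_i$ are dependent. Replacing $x$ by $xz$ with $z\in Z_Y(k)$ only conjugates the required subgroup, so we may assume that some $x_i$ is zero. If $i<r$, take $u_t=1+tE_{i,i+1}\in Z_Y$, with $\alpha=0$ and $\beta=1$. If $i=r$, then $\xi=\mu_w$ because $\lambda\neq0$. Take the element $u_t\in N_Y$ which fixes $y_1^*,\dots,y_{r-1}^*$ and sends $y_r^*$ to $y_r^*+tw-\frac12t^2(w,w)y_r$. Then $\alpha=0$ and $\beta=-(w,w)$.
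\end{proof}

\begin{cor}\label{lower}
Let $\sigma$ be a cuspidal representation of $G(W)$ which is generic at a finite place $v$, and suppose that $\Theta_V(\sigma)\ne0$. Then $\dim V\ge\dim W-2$ if $W$ is quadratic, and $\dim V\ge\dim W-1$ if $W$ is symplectic.
\end{cor}

\begin{proof}
The generic representation $\sigma_v^\vee\simeq\ol{\sigma_v}$ is a quotient of $\omega_v$. So $\omega_v$ has a nonzero $(U_Y,\xi)$-equivariant functional, for some generic $\xi$ over $F_v$. In the mixed model, $\omega_v$ is the space of compactly supported sections of a $U_Y$-equivariant sheaf on $V(F_v)^r$.

For an algebraic action, such a functional can exist only if one exists on some orbit \cite[6.9 and 6.15]{BZ76}. Since $U_Y$ and $U_x$ are unimodular, Frobenius reciprocity then gives a nonzero $(U_x,\xi)$-equivariant functional on the stalk at some point $x$. By Lemma~\ref{support}, $x\in\mc O$. The span of the $x_i$ has dimension $r$, and its radical has dimension $r$ or $r-1$ according as $W$ is quadratic or symplectic. So $\dim V\ge2r\ge\dim W-2$ in the first case, and $\dim V\ge2r-1=\dim W-1$ in the second.
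\end{proof}

\subsection{A sign twist}
The next lemma is an elementary case of the dichotomy in \cite{GS12}.

\begin{lem}\label{sign}
Let $W$ be quadratic of dimension $2n-1$, let $v\nmid2$ be a finite place, and let $\Lambda\subset W(F_v)$ be a self-dual lattice. Let $\sigma$ be a cuspidal representation of $\Or(W)$ such that $\Or(\Lambda)$ acts by $\det$ on some nonzero vector of $\sigma_v$. Then $\Theta_V(\sigma)=0$ whenever $\dim V<2n$.
\end{lem}

\begin{proof}
Let $\dim V=2j$ with $j<n$, so that $\omega_v$ is the space of Schwartz functions on $W(F_v)^j$. If $\Theta_V(\sigma)\neq0$, then $\sigma_v^\vee$ is a quotient of $\omega_v$, so $\Or(\Lambda)$ acts by $\det$ on some nonzero function $\phi$.

For $x\in W(F_v)^j$, the vectors of $\Lambda$ orthogonal to all $x_i$ form a direct summand of rank at least $n$. Its reduction modulo $v$ is too large to be totally isotropic, so the summand contains a vector whose length is a unit. The reflection in that vector lies in $\Or(\Lambda)$, fixes $x$ and has determinant $-1$. Thus $\phi(x)=0$ for every $x$, a contradiction.
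\end{proof}

\section{Fourier coefficients of global theta lifts}\label{sec:4}

In this section $(V,W)$ is any dual pair, $G=G(V)$, and $\pi$ is a cuspidal representation of $G$.

\subsection{Constant terms}
We first recall Rallis' tower property \cite{Ra84} with its proof, which applies to $\SO(V)$ as well as to $\Or(V)$.

\begin{lem}\label{tower}
If $\Theta_{W'}(\pi)=0$ for all $W'<W$, then $\Theta_W(\pi)$ consists of cusp forms.
\end{lem}

\begin{proof}
Take any decomposition \eqref{dec} with $Y\ne0$, and integrate $\theta(\omega(g,u)\phi)$ over $u\in[N_Y]$. By \eqref{m3}, only those $x$ in \eqref{m5} survive which span a totally isotropic subspace $X$. Put $\varphi=(\omega(g)\phi)(x)$. By \eqref{m4} in the $X$-model, the term of $x$ becomes $\theta_{00}(\varphi(0))$. By \eqref{m1}, and \eqref{m3} in the $X$-model, this function of $g$ is left invariant under $N_X(\A)$. Moreover $N_X$ is normal in the stabilizer of $x$. So if $X\ne0$, unfolding the $G(F)$-orbit of $x$ against $f\in\pi$ produces a constant term of $f$, which is zero.

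Only $x=0$ remains, and
\[
\int_{[N_Y]}\theta(\phi,f)(u)\,du=\int_{[G]}\theta_0(\omega_0(g)\phi(0))f(g)\,dg=0,
\]
because $W_0<W$. If $W$ is the split quadratic plane, then $N_Y$ is trivial and we get $\Theta_W(\pi)=0$, in agreement with our convention.
\end{proof}

\begin{cor}\label{contains}
Suppose that $V$ and $W$ have even dimension and that $m(V)>m(W)$. If $\Theta_W(\pi)\ne0$, then $\chi_W$ is an isobaric summand of $M(\pi)$.
\end{cor}

\begin{proof}
Replace $W$ by the smallest $W'\le W$ with $\Theta_{W'}(\pi)\neq0$. This does not change $\chi_W$. By Lemma~\ref{tower}, $\pi$ is now linked to a cuspidal representation of $G(W)$. By Facts~\ref{transfer}(1) and~\ref{unram}, $M(\pi)$ contains $\chi_W\boxtimes[l-1]$. As $l$ is odd, it contains $\chi_W$.
\end{proof}

\subsection{Whittaker coefficients}

\begin{prop}\label{whit}
Let $\xi$ be a generic character of $U_Y\subset G(W)$, and let $r=\dim Y$.
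\begin{enumerate}
\item[(1)] Suppose that $\xi=\mu_\lambda$, and that $V=X\oplus(Fe\oplus V_1)\oplus X^*$ as in \eqref{B}, with $\dim X=r-1$ and $(e,e)=\lambda$. Then $\Theta_W(\pi)$ is $\xi$-generic if and only if $\mc B$ is nonzero on $\pi$.
\item[(2)] Suppose that $\xi=\mu_w$, where $W_0=\langle a\rangle$ or $\langle a,a'\rangle$ with first basis vector $w$, and that $V=X\oplus V_0\oplus X^*$ with $\dim X=r$. Then $\Theta_W(\pi)$ is $\xi$-generic if and only if some $\mc{FJ}(f,f',\vartheta_a)$ with $f\in\pi$ is nonzero, where $f'=1$ or $f'=\vartheta_{a'}$ respectively.
\end{enumerate}
\end{prop}

\begin{proof}
\emph{Reduction to one orbit.}
The Whittaker coefficient of $\theta(\phi,f)$ is
\[
I(\phi,f)=\int_{[G]}f(g)\int_{[U_Y]}\ol{\xi(u)}\sum_{x\in V(F)^r}\theta_0\big((\omega(g,u)\phi)(x)\big)\,du\,dg.
\]
Split the sum into $Z_Y(F)$-orbits. The orbit of $x$ unfolds to an integral over $U_x(F)\bs U_Y(\A)$. Its inner integrals have the form
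\[
\int_{[U_x]}\ol{\xi(u)}\,\theta_0\big((\omega(u)\phi')(x)\big)\,du,\qquad\phi'\in\omega.
\]
This is a $(U_x(\A),\xi)$-equivariant functional of $\phi'$ which depends only on $\phi'(x)$. By Lemma~\ref{support} it vanishes unless $x\in\mc O$.

From now on let $x\in\mc O$ be the basis of $X$, followed by $e$ in case (1). By Witt's theorem $G(F)$ is transitive on $\mc O$. (If $G=\SO(V)$, then $V_1\neq0$, so there is a reflection fixing $x$.) Let $R\subset G$ be the stabilizer of $x$, and let
\[
Q=\{q\in G: qx=x\,z(q)\text{ for some }z(q)\in Z_Y\}.
\]
Then $Q=U_X\rtimes\SO(V_1)$ in case (1), and $Q=U_X\rtimes\Sp(V_0)$ in case (2). The homomorphism $q\mapsto z(q)$ has kernel $R$, and it maps $U_X$ onto $Z_Y$.

\smallskip
\emph{The integral over $N_Y$.}
By \eqref{m3},
\[
\int_{[N_Y]}\ol{\xi(u)}\,\theta_0\big((\omega(u)\phi)(x)\big)\,du=\ell(\phi(x))
\]
for a functional $\ell$ on $\omega_0$. For $\varphi\in\omega_0$ and $q\in Q(\A)$, put $\Phi_\varphi(q)=\ol{\mu(z(q))}\,\ell(\omega_0(q)\varphi)$.

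In case (1), $\omega_0=\CC$, $\ell$ is the identity, and $\Phi_1(uh)=\ol{\mu_e(u)}$. In case (2), formulas \eqref{m4} and \eqref{m5} in the $X$-model give
\[
\ell(\varphi)=\int_{[W_0^r]}\psi\big((w,b_r)\big)\,\theta_0\Big(\omega_0\Big(-\sum_ix_i\otimes b_i\Big)\varphi\Big)db
=\theta_{00}\big(\varphi(0,\dots,0,-w)\big).
\]
We read off the action of $Q$ on the value $\varphi(0,\dots,0,-w)$ from \eqref{m2} and \eqref{m3}. The group $Z_X$ acts trivially, $\Sp(V_0)$ acts by $\omega_{00}$, and $u\in N_X$ acts by
\[
\psi\big(\tfrac12a(ux_r^*,x_r^*)\big)\,\omega_{00}(b_r(u)\otimes w).
\]
Now $\omega_{00}$ is the completed tensor product of the Weil representations attached to the coordinate lines of $W_0$. When the value is a pure tensor, we therefore get $\Phi_\varphi(uh)=\ol{\mu(u)}\,\vartheta_a(uh)f'(h)$, and every such product occurs. (If $r=0$, the same holds with $\ell=\theta_0$.)

So in both cases the period in the statement is nonzero on $\pi$ exactly when
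\[
P(f,\varphi)=\int_{[Q]}f(q)\,\Phi_\varphi(q)\,dq
\]
is not identically zero.

\smallskip
\emph{Unfolding.}
Let $\phi=\phi_1\otimes\varphi$, where $\phi_1$ is a scalar Schwartz function on $V(\A)^r$. Such functions span a dense subspace of $\omega$. Unfolding the sum over $\mc O\simeq R(F)\bs G(F)$ gives
\[
I(\phi,f)=\int_{[Z_Y]}\ol{\mu(z)}\int_{R(\A)\bs G(\A)}\phi_1(g^{-1}xz)\int_{[R]}f(\rho g)\,\ell(\omega_0(\rho g)\varphi)\,d\rho\,dg\,dz.
\]
Replace $g$ by $qg$, where $q\in U_X(\A)$ satisfies $z(q)=z$. The integrals over $[R]$ and $[Z_Y]$ combine into one over $[Q]$, and
\begin{equation}\label{key}
I(\phi,f)=\int_{R(\A)\bs G(\A)}\phi_1(g^{-1}x)\,p(g)\,dg,\qquad p(g)=P\big(\pi(g)f,\omega_0(g)\varphi\big).
\end{equation}
These integrals converge absolutely. Indeed, $f$ decreases rapidly and $[U_Y]$ is compact, while $\sum_{x'\in V(F)^r}|\phi_1(g^{-1}x')|$ and the supremum of $|\theta_0(\omega_0(b)\omega_0(g)\varphi)|$ over $b$ in the Heisenberg group have moderate growth in $g$.

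By \eqref{key}, $P=0$ implies $I=0$. Conversely, suppose that $I=0$. The map $g\mapsto g^{-1}x$ from $R(\A)\bs G(\A)$ to $V(\A)^r$ is continuous and injective. Let $C$ be a compact subset of its source. The indicator function of the image of $C$ is a decreasing pointwise limit of compactly supported Schwartz functions $\phi_1$. Dominated convergence in \eqref{key} gives $\int_Cp=0$. Since $C$ is arbitrary and $p$ is continuous, $P(f,\varphi)=p(1)=0$.
\end{proof}

\section{Application to the three non-tempered cases}\label{sec:5}

Let $V$ be the $2n$-dimensional space defining $G$, or one of its relevant pure inner forms. We choose $W$ and a generic character $\xi$ of $G(W)$ as follows. Here $e$ is the vector in \eqref{B}, and $w$ is the basis vector with $(w,w)=-1$.

\begin{center}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{c|c|c|c|c}
\hline
Case & $W$ & $\xi$ & $\chi_W$ & $l=m(V)-m(W)$\\ \hline
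I & symplectic, dimension $2n-2$ & $\mu_{(e,e)}$ & $1$ & $1$\\
II & $\langle-1,d\rangle\oplus\Ha^{n-1}$ & $\mu_w$ & $\chi_d$ & $1$\\
III & $\langle-1\rangle\oplus\Ha^{n-1}$ & $\mu_w$ & $1$ & $2$\\ \hline
\end{tabular}
\end{center}

\noindent In every case $N_0=\chi_W\boxtimes[l]$. Call a cuspidal representation $\pi$ of $G(V)$ \emph{distinguished} if the period is nonzero on $\pi\boxtimes\pi_2$ for some $\pi_2$ in the packet of $N_0$. Proposition~\ref{whit} says that
\begin{equation}\label{A}
\text{$\pi$ is distinguished}\iff\text{$\Theta_W(\pi)$ is $\xi$-generic}.
\end{equation}
If $\pi$ is generic at a finite place, Corollary~\ref{lower}, with the two spaces exchanged, gives $\Theta_{W'}(\pi)=0$ for all $W'<W$. So by Lemma~\ref{tower},
\begin{equation}\label{C}
\text{$\pi$ is generic at a finite place}\ \Longrightarrow\ \text{$\Theta_W(\pi)$ consists of cusp forms}.
\end{equation}

\subsection{The extended central $L$-value}
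The following calculation is the one in \cite[\S8.3]{HK26a}.

\begin{lem}\label{Lvalue}
Let $M$ be as in Theorem~\ref{main}\textup{(ii)}. In Cases I and II, condition \textup{(b)} holds if and only if $\chi_W$ is a summand of $M$. In Case III it always holds.
\end{lem}

\begin{proof}
We use $\Sym^2[1]=\wedge^2[2]=[2]$ and $[1]\otimes[2]=[1]\oplus[3]$. In Cases I and II,
\[
L(s,M,N_0)=\frac{L(s,\chi_WM)\,L(s+1,\chi_WM)}{L(s+1,M,\wedge^2)\,\zeta(s)\zeta(s+1)\zeta(s+2)}.
\]
By Fact~\ref{Lfact}, the denominator has a double pole at $s=0$. The numerator has a double pole there if $M$ contains $\chi_W$, and is finite otherwise. In Case III, cancelling common factors leaves
\[
L(s,M,N_0)=\frac{L(s-\frac12,M')\,\zeta(s-1)}{L(s+1,M',\Sym^2)\,\zeta(s+2)},
\]
and each factor is finite and nonzero at $s=0$.
\end{proof}

\subsection{Proof of Theorem~\ref{main}}

\begin{proof}[Proof of \textup{(i)}]
By \eqref{A} and \eqref{C}, $\Theta_W(\pi_1)$ is generic and cuspidal. So $\pi_1$ is linked to a generic cuspidal $\sigma$. By Facts~\ref{transfer}(2) and~\ref{unram},
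\begin{equation}\label{shape}
M=\chi_V\chi_W\,M'\ \oplus\ \chi_W\boxtimes[l-1]
\end{equation}
for a tempered discrete parameter $M'$ of $G(W)$. This is the required shape. Matching $\chi_W\boxtimes[l-1]$ with $N_0=\chi_W\boxtimes[l]$, and each remaining summand with $0$, shows that $(M,N_0)$ is relevant.
\end{proof}

\begin{proof}[Proof of \textup{(ii)}, \textup{(a)}$\Rightarrow$\textup{(b)}]
By Lemma~\ref{Lvalue} we need only consider Cases I and II. There every discrete $\pi$ with parameter $M$ is cuspidal. Otherwise, by \cite{La79}, it would be a subquotient of a representation induced from a cuspidal representation $\tau_1\otimes\dots\otimes\tau_j\otimes\pi_0$ of a proper Levi subgroup, where the $\tau_i$ need not be unitary. By Fact~\ref{transfer}(1) applied to $\pi_0$, $M$ would then contain $\tau_1\oplus\tau_1^\vee$. This is impossible, since its summands are self-dual and distinct.

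So (a) provides a distinguished cuspidal $\pi$ with $M(\pi)=M$. By \eqref{A}, $\Theta_W(\pi)\ne0$. By Corollary~\ref{contains}, $M$ contains $\chi_W$, and Lemma~\ref{Lvalue} gives (b).
\end{proof}

\begin{proof}[Proof of \textup{(ii)}, \textup{(b)}$\Rightarrow$\textup{(a)}]
We work on the quasi-split pair. By Lemma~\ref{Lvalue}, or by hypothesis in Case III, we can write $M$ in the form \eqref{shape} with $M'$ tempered. Comparing determinants gives $\det M'=\chi_W$, so $M'$ is a discrete parameter of $G(W)$. Fact~\ref{transfer}(2) provides a $\ol\xi$-generic cuspidal $\sigma$ with $M(\sigma)=M'$.

In Case III this is a representation of $\SO(W)$. Choose two odd finite places $v_1,v_2$ at which it has a vector fixed by $\SO(\Lambda)$, with $\Lambda$ self-dual. Extend it to $\Or(W)=\SO(W)\times\{\pm1\}$ by the automorphic character $\mathrm{sgn}_{v_1}\mathrm{sgn}_{v_2}$ of the second factor.

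In all cases, \S\ref{strong} allows us to replace $\sigma$ by an isomorphic representation such that
\begin{equation}\label{choice}
\ol\sigma\subset\mc G_\xi.
\end{equation}

\smallskip
\emph{The lift $\Theta_V(\sigma)$ is generic.}
Apply Proposition~\ref{whit} with the two spaces exchanged. In Case I, $V_1$ is isotropic, so $V$ is the sum of $\Ha^{n-1}$ and a plane containing $e$. We use part (2) with the generic character $\mu_e$ of $G(V)$. As $\dim W=2(n-1)$, the period on $\sigma$ is its $\mu_{-(e,e)}$-Whittaker coefficient. In Cases II and III we use part (1) with the generic character $\mu_{-1}$ of $G(V)$ and the vector $w$. As $\dim W_0\le2$, the period on $\sigma$ is its $\mu_w$-Whittaker coefficient. In each case the character is conjugate to $\ol\xi$ by \S\ref{groups}, so the period is nonzero.

\smallskip
\emph{The lift $\Theta_V(\sigma)$ is cuspidal.}
By Lemma~\ref{tower} it suffices to show that $\Theta_{V'}(\sigma)=0$ for $V'<V$. In Case III this is Lemma~\ref{sign} at $v_1$. In Cases I and II we have $m(V')\le m(V)-2<m(W)$. If $\Theta_{V'}(\sigma)\neq0$, then $M'$ contains $\chi_V$ by Corollary~\ref{contains}. By \eqref{shape}, $M$ then contains $\chi_W$ twice, which contradicts its discreteness.

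\smallskip
\emph{Conclusion.}
By the last two paragraphs, $\sigma$ is linked to a generic cuspidal representation $\pi$ of $G(V)$. Fact~\ref{unram} gives $M(\pi)=M$. The space $\Theta_W(\pi)$ is cuspidal by \eqref{C}, and it is not orthogonal to $\ol\sigma$ by \eqref{adj}. By \eqref{choice} and \eqref{gen}, it is $\xi$-generic. Hence $\pi$ is distinguished by \eqref{A}, which proves (a).
\end{proof}

\begin{thebibliography}{CKPS04}

\bibitem[Art13]{Art13} J. Arthur, \emph{The endoscopic classification of representations: orthogonal and symplectic groups}, Amer. Math. Soc. Colloq. Publ. 61, 2013.

\bibitem[BZ76]{BZ76} I. N. Bernstein and A. V. Zelevinsky, \emph{Representations of the group $\GL(n,F)$, where $F$ is a non-archimedean local field}, Russian Math. Surveys 31 (1976), no.~3, 1--68.

\bibitem[CKPS04]{CKPS04} J. W. Cogdell, H. H. Kim, I. I. Piatetski-Shapiro and F. Shahidi, \emph{Functoriality for the classical groups}, Publ. Math. IH\'ES 99 (2004), 163--233.

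\bibitem[CPS11]{CPS11} J. W. Cogdell, I. I. Piatetski-Shapiro and F. Shahidi, \emph{Functoriality for the quasisplit classical groups}, Clay Math. Proc. 13 (2011), 117--140.

\bibitem[Fu95]{Fu95} M. Furusawa, \emph{On the theta lift from $\SO_{2n+1}$ to $\Mp_n$}, J. reine angew. Math. 466 (1995), 87--110.

\bibitem[GGP12]{GGP12} W. T. Gan, B. H. Gross and D. Prasad, \emph{Symplectic local root numbers, central critical $L$-values, and restriction problems in the representation theory of classical groups}, Ast\'erisque 346 (2012), 1--109.

\bibitem[GGP20]{GGP20} W. T. Gan, B. H. Gross and D. Prasad, \emph{Branching laws for classical groups: the non-tempered case}, Compos. Math. 156 (2020), 2298--2367.

\bibitem[GI21]{GI21} W. T. Gan and A. Ichino, \emph{The automorphic discrete spectrum of $\mathrm{Mp}_4$}, Int. Math. Res. Not. (2021), 1603--1677.

\bibitem[GS12]{GS12} W. T. Gan and G. Savin, \emph{Representations of metaplectic groups I: epsilon dichotomy and local Langlands correspondence}, Compos. Math. 148 (2012), 1655--1694.

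\bibitem[GW23]{GW23} W. T. Gan and B. P. J. Wang, \emph{Generalised Whittaker models as instances of relative Langlands duality}, arXiv:2309.08874.

\bibitem[GW24]{GW24} W. T. Gan and B. P. J. Wang, \emph{Generalised Whittaker models as instances of relative Langlands duality II: Plancherel density and global periods}, arXiv:2401.06624.

\bibitem[GRS97]{GRS97} D. Ginzburg, S. Rallis and D. Soudry, \emph{Periods, poles of $L$-functions and symplectic-orthogonal theta lifts}, J. reine angew. Math. 487 (1997), 85--114.

\bibitem[GRS11]{GRS11} D. Ginzburg, S. Rallis and D. Soudry, \emph{The descent map from automorphic representations of $\GL(n)$ to classical groups}, World Scientific, 2011.

\bibitem[GZ14]{GZ14} R. Gomez and C.-B. Zhu, \emph{Local theta lifting of generalized Whittaker models associated to nilpotent orbits}, Geom. Funct. Anal. 24 (2014), 796--853.

\bibitem[HK26a]{HK26a} J. Haan and S. Kwon, \emph{Special periods and some non-tempered cases of the Gan--Gross--Prasad conjecture}, arXiv:2605.04389.

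\bibitem[HK26b]{HK26b} J. Haan and S. Kwon, \emph{Bessel periods and theta correspondence for orthogonal groups}, arXiv:2612.11392.

\bibitem[HD26]{HD26} C. Halleck-Dub\'e, \emph{The weighted fundamental lemma for non-split groups}, arXiv:2611.26750.

\bibitem[HPS79]{HPS79} R. Howe and I. I. Piatetski-Shapiro, \emph{A counterexample to the ``generalized Ramanujan conjecture'' for (quasi-)split groups}, Proc. Sympos. Pure Math. 33, Part 1 (1979), 315--322.

\bibitem[JS81]{JS81} H. Jacquet and J. A. Shalika, \emph{On Euler products and the classification of automorphic representations I, II}, Amer. J. Math. 103 (1981), 499--558 and 777--815.

\bibitem[Ku86]{Ku86} S. S. Kudla, \emph{On the local theta-correspondence}, Invent. Math. 83 (1986), 229--255.

\bibitem[La79]{La79} R. P. Langlands, \emph{On the notion of an automorphic representation}, Proc. Sympos. Pure Math. 33, Part 1 (1979), 203--207.

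\bibitem[MVW87]{MVW87} C. M{\oe}glin, M.-F. Vign\'eras and J.-L. Waldspurger, \emph{Correspondances de Howe sur un corps $p$-adique}, Lecture Notes in Math. 1291, Springer, 1987.

\bibitem[MS00]{MS00} G. Mui\'c and G. Savin, \emph{Symplectic-orthogonal theta lifts of generic discrete series}, Duke Math. J. 101 (2000), 317--333.

\bibitem[Ra82]{Ra82} S. Rallis, \emph{Langlands' functoriality and the Weil representation}, Amer. J. Math. 104 (1982), 469--515.

\bibitem[Ra84]{Ra84} S. Rallis, \emph{On the Howe duality conjecture}, Compositio Math. 51 (1984), 333--399.

\bibitem[Sha81]{Sha81} F. Shahidi, \emph{On certain $L$-functions}, Amer. J. Math. 103 (1981), 297--355.

\bibitem[Sha97]{Sha97} F. Shahidi, \emph{On non-vanishing of twisted symmetric and exterior square $L$-functions for $\GL(n)$}, Pacific J. Math. 181 (1997), 311--322.

\bibitem[Shi24]{Shi24} S. W. Shin, \emph{Weak transfer from classical groups to general linear groups}, Essent. Number Theory 3 (2024), 19--62.

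\bibitem[Wa23]{Wa23} B. P. J. Wang, \emph{Global theta lifting and automorphic periods associated to nilpotent orbits}, arXiv:2311.14234.

\bibitem[Yam14]{Yam14} S. Yamana, \emph{$L$-functions and theta correspondences}, Invent. Math. 196 (2014), 651--732.

\end{thebibliography}

\end{document}
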